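\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\L{{\mathcal L}}
\def\R{{\mathcal R}}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Riesz transform on manifolds with ends for $1<p<2$:\\ a proof by summation by parts
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 58J35.
\endgraf {\it Key words and phrases: Riesz transform, connected sum, truncation, Rellich identity}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}\small
\noindent{\bf Abstract}.
We give an elementary proof of the theorem of Jiang, Li and Lin that the Riesz transform $\nabla\L^{-1/2}$ is bounded on $L^p$, $1<p<2$, on connected sums of manifolds with different volume growth. The proof works on every complete manifold, and so also recovers the recent weak $(1,1)$ theorem of Chen, Jiang, Li and Li. It consists of an explicit finite recursion and a telescoping sum. No heat kernel estimate, Markov property or obstacle problem is needed.
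\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $M$ be a complete Riemannian manifold without boundary, with measure $\mu$, gradient $\nabla$ and non-negative Laplace--Beltrami operator $\L$. Its Riesz transform
\begin{equation}\label{riesz}
\R=\nabla\L^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty\nabla e^{-s\L}\,\frac{ds}{\sqrt s}
\end{equation}
is a contraction on $L^2(M)$. The study of its behaviour on $L^p(M)$ goes back to Strichartz \cite{str}. We are concerned with the range $1<p<2$.

Write $d$ for the distance, $V(x,r)$ for the volume of the ball with centre $x$ and radius $r$, and $h_t$ for the heat kernel. Two hypotheses are classical in this subject: volume doubling,
$$V(x,2r)\le CV(x,r),\qquad x\in M,\ r>0,\leqno(D)$$
and the Gaussian upper bound,
$$h_t(x,y)\le\frac{C}{V(x,\sqrt t)}\exp\Big\{-\frac{d(x,y)^2}{Ct}\Big\},\qquad x,y\in M,\ t>0.\leqno(UE)$$
Coulhon and Duong \cite{cd99} proved that together they imply the $L^p$-boundedness of $\R$ for $1<p<2$. In \cite{cd03} they conjectured that completeness alone is enough.

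Connected sums are a natural test, since $(D)$ fails when the ends grow at different rates. They were studied by Carron \cite{car}, Hassell and Sikora \cite{hs}, and Hassell, Nix and Sikora \cite{hns}; see also \cite{lsw}. Jiang, Li and Lin \cite{jll} obtained the following theorem by combining the heat kernel bounds of Grigor'yan and Saloff-Coste \cite{gs} with a Calder\'on--Zygmund decomposition on each end.

\begin{thm}[Jiang--Li--Lin]\label{ends}
Let $M=M_1\#\cdots\#M_\ell$, $\ell\ge2$, where the $M_i$ are complete connected manifolds of one dimension that satisfy $(D)$, $(UE)$ and $\inf_{x\in M_i}V_i(x,1)>0$. Suppose that each $M_i$ has a point $x_i$ such that, uniformly in $R\ge r\ge1$, either
$$\frac{V_i(x_i,R)}{V_i(x_i,r)}\sim\Big(\frac Rr\Big)^2,
\qquad\text{or}\qquad
\frac{V_i(x_i,R)}{V_i(x_i,r)}\gtrsim\Big(\frac Rr\Big)^{n_i}\ \text{ with some }n_i>2.$$
Then $\R$ is bounded on $L^p(M)$ for all $1<p<2$.
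\end{thm}

In 2026, Ouyang, Spector and Stockdale \cite{oss} used an obstacle problem for the fractional Laplacian to prove a dimension-free weak $(1,1)$ bound in Euclidean space. Chen, Jiang, Li and Li \cite{cjll} extended this method to all complete manifolds and so settled the conjecture; see \cite{mwz,ouh} for related results. Theirs is the simplest earlier proof of Theorem \ref{ends} that we know. It rests on a decomposition
$$f=m+(\L^{1/2}+\kappa)u,\qquad 0\le m\le\lambda,\qquad m=\lambda\ \text{ on }\{u>0\},\qquad\|m\|_1\le\|f\|_1,$$
of a function $f\ge0$. To construct it, one shows by subordination that $e^{-t\L^{1/2}}$ is sub-Markovian and derives truncation inequalities for its non-local generator. One then solves a penalized variational problem, proves a comparison principle, passes to a weak limit and identifies the contact set. Finally the shift $\kappa>0$ is removed.

We show that no such decomposition is needed, and prove the following directly.

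\begin{thm}\label{main}
Let $M$ be a complete Riemannian manifold. For every real $f\in L^1(M)\cap L^2(M)$ and every $\lambda>0$,
\begin{equation}\label{trunc}
\int_M\min\{|\R f|,\lambda\}^2\,d\mu\le2\lambda\|f\|_1 .
\end{equation}
Consequently $\R$ is of weak type $(1,1)$, and it is bounded on $L^p(M)$ for all $1<p<2$.
\end{thm}

\begin{rem}
(i) A connected sum of complete manifolds is complete, so Theorem \ref{main} contains Theorem \ref{ends}.

(ii) What is new is the proof. The conclusions of Theorem \ref{main}, with the same constant $2$, are due to \cite{cjll}, whose argument also yields the form \eqref{trunc}. Sharper bounds of this form for coordinate Riesz transforms on product spaces are given in \cite{bhv}.

(iii) Apart from the spectral theorem, we use only Green's formula and the chain rule for a truncation, \eqref{green} and \eqref{chain} below. Hence the proof applies equally to $-\mathrm{div}(a\nabla)$ with $a$ real, symmetric, measurable, bounded and uniformly elliptic: replace $\nabla$ by $a^{1/2}\nabla$ throughout.
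\end{rem}

Here is the idea. The functions $F=e^{-t\L^{1/2}}f$ and $U=\L^{-1/2}F$ solve the Cauchy--Riemann type system $-\partial_tU=F$, $-\partial_tF=\L U$, and satisfy the Rellich identity $\|\nabla U\|_2=\|F\|_2$. At each point of $M$, let $v$ follow $U$ from large $t$ down to $t=0$, with velocity $g=-\partial_tv$ restricted to $[-\lambda,\lambda]$. The Rellich identity then turns into the monotonicity in $t$ of
$$\int_M\big(|\nabla v|^2+g^2-2Fg\big)\,d\mu .$$
At $t=0$, either $\nabla v=\R f$ or $|g|=\lambda$, and this gives \eqref{trunc}. We carry this out with finitely many values of $t$, so that $v$ is explicit and no question of existence or regularity arises.

From \cite{oss,cjll} we take the idea of using the locality of $\nabla$ off a set where a bounded function reaches the level $\lambda$. The recursion for $v$ is a two-sided variant of Lindley's recursion \cite{lin}, a discrete relative of F.~Riesz's rising sun lemma. The difference scheme in $t$ is a standard way of approximating a square root; see for instance \cite{idk}.

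Section 2 recalls the facts we use. Section 3 treats the discrete system and contains the main estimate, Proposition \ref{energy}. Section 4 deduces the theorems.

Functions are real-valued unless stated otherwise, pointwise relations hold almost everywhere, and $\|\cdot\|_p$ is the norm in $L^p(M)$. We write $A\gtrsim B$ if $A\ge cB$ with a constant $c>0$, and $A\sim B$ if also $B\gtrsim A$.

\section{Preliminaries}

\subsection{Green's formula and truncation}

As $M$ is complete, $\L$ is the self-adjoint operator associated with the form $\int_M|\nabla u|^2\,d\mu$ on $W^{1,2}(M)$; see \cite{gri,str}. Thus $\Dom(\L^{1/2})=W^{1,2}(M)$, $\|\L^{1/2}u\|_2=\|\nabla u\|_2$, and
\begin{equation}\label{green}
\int_M\nabla u\cdot\nabla g\,d\mu=\int_M(\L u)\,g\,d\mu,\qquad u\in\Dom(\L),\ g\in W^{1,2}(M).
\end{equation}

For $\lambda>0$ let $T_\lambda(s)=\max\{-\lambda,\min\{s,\lambda\}\}$. Both $T_\lambda(s)$ and $s-T_\lambda(s)$ are non-decreasing in $s$. If $z\in W^{1,2}(M)$, then $T_\lambda(z)\in W^{1,2}(M)$ and
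\begin{equation}\label{chain}
\nabla T_\lambda(z)=\chi_{\{|z|<\lambda\}}\nabla z .
\end{equation}
This is the Sobolev chain rule \cite[Theorem 7.8]{gt}, applied in charts.

\subsection{The Riesz transform on $L^2(M)$}

The map $\L^{1/2}u\mapsto\nabla u$, $u\in W^{1,2}(M)$, is an isometry defined on a dense subspace of $(\ker\L)^\perp$. The Riesz transform $\R$ is its continuous extension, set equal to zero on $\ker\L$. By the spectral theorem and dominated convergence, if $m_n:[0,\infty)\to[0,1]$ are Borel functions with $m_n(\xi)\to1$ for every $\xi>0$, then
\begin{equation}\label{spectral}
\|\R\,m_n(\L^{1/2})f-\R f\|_2\to0,\qquad f\in L^2(M).
\end{equation}
The choice $m_n(\xi)=\pi^{-1/2}\int_{1/n}^n\xi e^{-s\xi^2}s^{-1/2}\,ds$ shows that this definition agrees with \eqref{riesz}.

\section{A discrete Cauchy--Riemann system}

Given an integer $n\ge1$ and a step $\tau>0$, we consider functions $u_0,\dots,u_n\in\Dom(\L)$ and $f_0,\dots,f_n\in L^2(M)$ such that $u_n=0$ and
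\begin{equation}\label{system}
u_k-u_{k+1}=\tau f_{k+1},\qquad f_k-f_{k+1}=\tau\L u_k,\qquad 0\le k<n.
\end{equation}

\subsection{Explicit solutions}

\begin{lem}\label{solve}
Let $f\in L^2(M)$. For each $n\ge1$, the system \eqref{system} with $\tau=n^{-1/2}$ has a solution with $f_0=f$, and these solutions satisfy $\|\nabla u_0-\R f\|_2\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
For $\xi\ge0$ define $\theta\ge0$ by $2\sinh\theta=\tau\xi$. For $0\le k\le n$ put
$$\varphi_k(\xi)=\frac{\cosh((2n-2k+1)\theta)}{\cosh((2n+1)\theta)}\in(0,1],
\qquad
\psi_k(\xi)=\tau\sum_{k<j\le n}\varphi_j(\xi).$$
Then $\varphi_0=1$, $\psi_n=0$ and $\psi_k-\psi_{k+1}=\tau\varphi_{k+1}$. The identities
\begin{align*}
2\sinh\theta\cosh a&=\sinh(a+\theta)-\sinh(a-\theta),\\
2\sinh\theta\sinh a&=\cosh(a+\theta)-\cosh(a-\theta)
\end{align*}
give, in turn,
$$\xi\psi_k=\frac{\sinh((2n-2k)\theta)}{\cosh((2n+1)\theta)}
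\qquad\text{and}\qquad
\tau\xi^2\psi_k=\varphi_k-\varphi_{k+1}\quad(k<n).$$
In particular $\psi_k$ and $\xi^2\psi_k$ are bounded. Hence $u_k=\psi_k(\L^{1/2})f$ lies in $\Dom(\L)$, and together with $f_k=\varphi_k(\L^{1/2})f$ it solves \eqref{system}.

Finally, $\nabla u_0=\R\L^{1/2}u_0=\R\,m_n(\L^{1/2})f$, where
$$m_n(\xi)=\xi\psi_0(\xi)=\frac{1-e^{-4n\theta}}{e^{\theta}+e^{-(4n+1)\theta}}\in[0,1].$$
For fixed $\xi>0$ we have $\sqrt n\,\theta\to\xi/2$, so $\theta\to0$ and $n\theta\to\infty$. Thus $m_n(\xi)\to1$, and \eqref{spectral} applies.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{energy}
For every solution of \eqref{system} and every $\lambda>0$, there is $g\in L^2(M)$ with $|g|\le\lambda$ such that
\begin{equation}\label{key}
\int_{\{|g|<\lambda\}}|\nabla u_0|^2\,d\mu+\int_Mg^2\,d\mu\le2\int_Mf_0\,g\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Start from $z_n=g_n=v_n=0$ and define, for $k=n-1,\dots,0$,
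$$z_k=\frac{u_k-v_{k+1}}\tau,\qquad g_k=T_\lambda(z_k),\qquad v_k=v_{k+1}+\tau g_k .$$
Thus $v_k$ is obtained by moving $v_{k+1}$ towards $u_k$ by at most $\tau\lambda$. All these functions lie in $W^{1,2}(M)$, and
\begin{equation}\label{lag}
u_k-v_k=\tau\big(z_k-T_\lambda(z_k)\big),\qquad0\le k\le n.
\end{equation}
Fix $0\le k<n$. By \eqref{chain} and \eqref{lag},
\begin{equation}\label{local}
\nabla v_k=\nabla u_k\ \text{ on }\{|g_k|<\lambda\},\qquad\nabla g_k=0\ \text{ on }\{|g_k|=\lambda\}.
\end{equation}
We apply the inequality $|a|^2-|b|^2\le2a\cdot(a-b)$ twice.

First, by \eqref{local},
$$|\nabla v_k|^2-|\nabla v_{k+1}|^2\le2\tau\,\nabla v_k\cdot\nabla g_k=2\tau\,\nabla u_k\cdot\nabla g_k .$$
Integrating, and using \eqref{green} and the second equation in \eqref{system}, we get
\begin{equation}\label{first}
\|\nabla v_k\|_2^2-\|\nabla v_{k+1}\|_2^2\le2\int_M(f_k-f_{k+1})\,g_k\,d\mu .
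\end{equation}

Second, the first equation in \eqref{system} gives
$$(u_k-v_k)-(u_{k+1}-v_{k+1})=\tau(f_{k+1}-g_k).$$
By \eqref{lag}, the left side is the increment of the non-decreasing function $\tau(s-T_\lambda(s))$ from $s=z_{k+1}$ to $s=z_k$. The corresponding increment of the non-decreasing function $T_\lambda$ is $g_k-g_{k+1}$. Hence $(f_{k+1}-g_k)(g_k-g_{k+1})\ge0$, and
\begin{equation}\label{second}
g_k^2-g_{k+1}^2\le2g_k(g_k-g_{k+1})\le2f_{k+1}(g_k-g_{k+1}).
\end{equation}

Add the integral of \eqref{second} to \eqref{first}. The terms $f_{k+1}g_k$ cancel, and we obtain $I_k\le I_{k+1}$, where
$$I_k=\int_M\big(|\nabla v_k|^2+g_k^2-2f_kg_k\big)\,d\mu .$$
Therefore $I_0\le I_n=0$. By \eqref{local} with $k=0$, this gives \eqref{key} with $g=g_0$.
\end{proof}

\section{Proof of Theorems \ref{ends} and \ref{main}}

\subsection{The weak type estimate}

Let $f\in L^1(M)\cap L^2(M)$ and $\lambda>0$. Take the solution given by Lemma \ref{solve} and the function $g$ given by Proposition \ref{energy}. At each point either $|g|<\lambda$ or $g^2=\lambda^2$, so
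$$\int_M\min\{|\nabla u_0|,\lambda\}^2\,d\mu
\le\int_{\{|g|<\lambda\}}|\nabla u_0|^2\,d\mu+\int_Mg^2\,d\mu
\le2\int_Mfg\,d\mu\le2\lambda\|f\|_1 .$$
As $n\to\infty$ we have $\nabla u_0\to\R f$ in $L^2$, and hence $\min\{|\nabla u_0|,\lambda\}\to\min\{|\R f|,\lambda\}$ in $L^2$. This proves \eqref{trunc}. In particular,
\begin{equation}\label{weak}
\mu(\{|\R f|>\lambda\})\le\frac2\lambda\|f\|_1 .
\end{equation}

\subsection{Completion of the proof}

What remains is Marcinkiewicz interpolation. Let $1<p<2$ and $f\in L^p(M)\cap L^2(M)$. Apply \eqref{weak} to $f\chi_{\{|f|>\lambda\}}$ and the $L^2$ bound to $f\chi_{\{|f|\le\lambda\}}$:
$$\mu(\{|\R f|>2\lambda\})\le\frac2\lambda\int_{\{|f|>\lambda\}}|f|\,d\mu+\frac1{\lambda^2}\int_{\{|f|\le\lambda\}}f^2\,d\mu .$$
Multiplying by $p\lambda^{p-1}$ and integrating over $\lambda>0$ gives
$$\|\R f\|_p^p\le2^pp\Big(\frac2{p-1}+\frac1{2-p}\Big)\|f\|_p^p .$$
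By density, $\R$ extends to a bounded operator on $L^p(M)$. For complex $f$, treat the real and imaginary parts separately. This proves Theorem \ref{main}, and with it Theorem \ref{ends}.\qed

\begin{rem}
One can also integrate \eqref{key} directly, which gives a better constant. Let $f\in L^p(M)\cap L^2(M)$ be real. Subtract $\frac12\|g\|_2^2$ from both sides of \eqref{key} and let $n\to\infty$ as above. This yields
$$\int_M\min\{|\R f|^2,\lambda^2/2\}\,d\mu\le\int_M\Phi_\lambda(|f|)\,d\mu,
\qquad
\Phi_\lambda(a)=\max_{|t|\le\lambda}\,(2at-t^2/2).$$
For $a\ge0$, $\Phi_\lambda(a)$ equals $2\lambda a-\lambda^2/2$ if $\lambda\le2a$, and $2a^2$ otherwise. Hence
\begin{align*}
\int_0^\infty\min\{a^2,\lambda^2/2\}\,\lambda^{p-3}\,d\lambda&=\frac{(\sqrt2\,a)^p}{p(2-p)},\\
\int_0^\infty\Phi_\lambda(a)\,\lambda^{p-3}\,d\lambda&=\frac{(2a)^p}{p(p-1)(2-p)},
\end{align*}
and Tonelli's theorem gives $\|\R f\|_p\le\sqrt2\,(p-1)^{-1/p}\|f\|_p$ for $1<p<2$.
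\end{rem}

\end{document}
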